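\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ca}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\QJ}{Q_{\mathtt J}}
\newcommand{\DL}{\mathcal D\Lambda}
\newcommand{\DHall}{\mathcal D\widetilde{\mathcal H}}
\newcommand{\hV}{\widehat V}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
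\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Double Hall-Littlewood functions and the Cauchy identity]{Double Hall-Littlewood functions\\ and the Cauchy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05, 16G20}
\keywords{Derived Hall algebra, Jordan quiver, double Hall-Littlewood functions, Cauchy identity}

\begin{abstract}
We give a short proof of the theorem of Chen, Lu and Ruan which identifies the natural basis of the derived Hall algebra of the Jordan quiver with the double Hall-Littlewood (HL) functions. By the Cauchy identity, an explicit unitriangular matrix expresses products of two classical HL functions in terms of double HL functions. The same matrix counts homomorphisms between two nilpotent modules according to their kernel and cokernel, and the theorem follows. The proof needs no mirror identities, Pieri rules or semi-derived Hall algebras. We then recover the Pieri rules and the generating function identities of Chen, Lu and Ruan from the same matrix.
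\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The classical Hall algebra}

A nilpotent representation of the Jordan quiver $\QJ$ over $\Bbbk=\mathbb F_q$ is a finite-dimensional vector space with a nilpotent endomorphism. We write $\ca$ for the category of these representations, and $S^{(\la)}$ for the one of Jordan type $\la$. The Hall algebra of $\ca$, which goes back to Steinitz and Hall, records the numbers of subrepresentations of given type and cotype. Up to powers of $q$, these numbers are the structure constants of the Hall-Littlewood (HL) functions at $t=q^{-1}$; see \cite[III, (3.4)]{Mac95}.

\subsection{The derived Hall algebra}

Chen, Lu and Ruan \cite{CLR25} attached an associative algebra $\DHall(\Bbbk\QJ)$ to the root category $\mathcal D^b(\ca)/[2]$. Its natural basis consists of the classes $[S^{(\la)}\oplus S^{(\mu)}[1]]$. In \cite{CLR26} they used raising and lowering operators to define double HL functions $V_{\la,\mu}$, which lie in the ring $\DL_t$ of functions symmetric in each of two alphabets $x^+,x^-$. Their main theorem \cite[Theorem C]{CLR26} says that these two bases, suitably scaled, correspond under an algebra isomorphism.

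Their proof follows the plan of \cite{LRW25}, and establishes the same Pieri rule on both sides. For the functions $V_{\la,\mu}$, this requires a recursion for arbitrary integer indices and extensions of two mirror identities of Tamvakis \cite{Tam11}. For the Hall basis, it requires a formula for derived Hall numbers as sums of products of six Hall numbers, obtained through the semi-derived Hall algebra of \cite{LP21}. The algebra isomorphism is taken from \cite{CLR25}. The bases are then matched by induction on size and dominance order, with the classical theorem as the initial case.

\subsection{The goal}

Our purpose is to prove the theorem by computing a single product, namely that of a positive and a negative basis element. Write $Q_\la^\pm=Q_\la(x^\pm;t)$. With the notation $b_\tau$ and $f^\la_{\tau,\alpha}$ of \cite{Mac95}, recalled in \S\ref{subsec:HL}, the Cauchy identity gives
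\begin{equation}\label{eq:key}
Q_\la^+Q_\mu^-=\sum_{\tau,\alpha,\beta} b_\tau\, f^\la_{\tau,\alpha}\,f^\mu_{\tau,\beta}\;V_{\alpha,\beta}.
\end{equation}
In the derived Hall algebra, the definition of the product gives
\[
[S^{(\la)}]*[S^{(\mu)}[1]]=\sum_{h:\,S^{(\la)}\to S^{(\mu)}}[\Ker h\oplus(\Coker h)[1]].
\]
Sort the maps $h$ by the types $\tau,\alpha,\beta$ of their image, kernel and cokernel. After rescaling, the second formula becomes \eqref{eq:key}. Since \eqref{eq:key} is unitriangular, we obtain the isomorphism and the correspondence of bases together.

The proof uses the raising operator formula and the Cauchy identity for classical HL functions, and the standard counting formulas \eqref{eq:Hall}--\eqref{eq:Ried} in $\ca$. Except for the Cauchy identity, all of these are also used in \cite{CLR26}. From \cite{CLR25} we take only the construction of $\DHall(\Bbbk\QJ)$ as an associative algebra, and from \cite{CLR26} only definitions.

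\subsection{Related work}

Both halves of the argument have precedents. At $t=0$, formula \eqref{eq:key} is the known decomposition of a product of a covariant and a contravariant character of the general linear group into universal rational characters; see Koike \cite{Ko89}, and \cite[\S7]{FJK07} for a treatment by the Cauchy identity. Shimozono and Zabrocki \cite{SZ06} used series of skewing operators to construct HL deformations of the universal orthogonal and symplectic characters. The operator $\Omega$ of \S\ref{subsec:Omega} adapts this known device to two alphabets. Wang and Li \cite{WL17} have also studied HL functions indexed by pairs of partitions, by means of vertex operators; we do not use their results.

Counting homomorphisms by kernel and cokernel is the usual way to relate adjacent shifts of a hereditary category in a Hall algebra. It appears in the work of Kapranov \cite{Ka98} and To\"en \cite{T06}, and relations of this kind connect root categories to Drinfeld doubles \cite{CLR25}. What we add is the observation that this count and the lowering operators of \cite{CLR26} are described by the same operator $\Omega$.

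\subsection{Main results}

Let $\DHall(\QJ)$ be the generic derived Hall algebra, with its natural $\Q(t)$-basis $\{\fu_{\la,\mu}\}$; its existence is proved again in \S\ref{subsec:generic}. Put $n(\la)=\sum_i(i-1)\la_i$ and $v_r^\pm=Q^\pm_{(r)}$. The following is \cite[Theorem C]{CLR26}, together with its version over each finite field.

\begin{mainthm}[Theorem \ref{thm:iso}, Corollary \ref{cor:generic}]\label{thmA}
The assignments
\[
[S^{(\la)}\oplus S^{(\mu)}[1]]\mapsto q^{|\la|+n(\la)+n(\mu)}V_{\la,\mu},
\qquad
\fu_{\la,\mu}\mapsto t^{-|\la|-n(\la)-n(\mu)}V_{\la,\mu}
\]
define algebra isomorphisms $\Phi_{(q)}:\DHall(\Bbbk\QJ)\to\DL_{q^{-1}}$ over $\Q$ and $\Phi_t:\DHall(\QJ)\to\DL_t$ over $\Q(t)$, respectively. In particular, $\Phi_t(\fu_{(r),\emptyset})=t^{-r}v_r^+$ and $\Phi_t(\fu_{\emptyset,(r)})=v_r^-$.
\end{mainthm}

The next two statements play no part in the proof of Theorem \ref{thmA}. They show that the other main results of \cite{CLR26} also follow quickly from the operator $\Omega$.

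\begin{mainthm}[Theorem \ref{thm:product}]\label{thmB}
For all partitions $\rho,\nu,\kappa$,
\[
V_{\rho,\nu}\,Q_\kappa^+=\sum_{\sigma,\tau,\la,\mu}\frac{b_\rho b_\sigma b_\tau}{b_\la}\,
f^\kappa_{\sigma,\tau}\,f^\la_{\sigma,\rho}\,f^\nu_{\tau,\mu}\;V_{\la,\mu}.
\]
\end{mainthm}

When $\kappa$ is a row or a column, this gives the horizontal and vertical Pieri rules \cite[Theorems A and B]{CLR26}; see Corollary \ref{cor:Pieri}.

\begin{mainthm}[Proposition \ref{prop:Cauchy}]\label{thmC}
Let $\Pi$ be the HL Cauchy kernel. Then
\[
\sum_{\la,\mu}P_\la(u)P_\mu(w)\,V_{\la,\mu}=\frac{\Pi(x^+,u)\,\Pi(x^-,w)}{\Pi(u,w)}.
\]
\end{mainthm}

Three specializations of this formula give all the transition relations of \cite[Theorem D]{CLR26}; see Corollary \ref{cor:transition}.

\subsection{Organization}

The two halves of the proof of Theorem \ref{thmA} occupy Sections \ref{sec:HL} and \ref{sec:Hall}. Section \ref{sec:app} contains Theorems \ref{thmB} and \ref{thmC} and their corollaries.

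\section{Double Hall-Littlewood functions}\label{sec:HL}

In this section, we recall the functions $V_{\la,\mu}$ and construct an invertible operator which sends $V_{\la,\mu}$ to $Q_\la^+Q_\mu^-$.

\subsection{Classical HL functions}\label{subsec:HL}

The facts in this subsection are from \cite[III, \S\S2--4]{Mac95}. Let $\Lambda_t$ be the ring of symmetric functions in $x=(x_1,x_2,\dots)$ over $\Q(t)$. Put
\[
F(s)=\frac{1-s}{1-ts},\qquad \Pi(x,u)=\prod_{i,j}F(x_iu_j)^{-1},
\]
where $F(s)$ is always expanded in nonnegative powers of $s$. Define $v_r\in\Lambda_t$ by $\sum_{r\in\Z}v_rs^r=\prod_iF(x_is)^{-1}$. Thus $v_0=1$, $v_r=0$ for $r<0$, and $\Lambda_t$ is the polynomial ring $\Q(t)[v_1,v_2,\dots]$.

The HL functions $P_\la$ and $Q_\la=b_\la P_\la$ are homogeneous of degree $|\la|$. Here
\[
b_\la=\prod_{i\ge1}\varphi_{m_i(\la)},\qquad \varphi_m=(1-t)(1-t^2)\cdots(1-t^m),
\]
and $m_i(\la)$ is the multiplicity of $i$ in $\la$. The $Q_\la$ form a $\Z[t]$-basis of $\Z[t][v_1,v_2,\dots]$, by \cite[III, (2.16)]{Mac95}. We define $f^\la_{\alpha,\beta}=f^\la_{\beta,\alpha}\in\Z[t]$ by either of the equivalent formulas
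\begin{equation}\label{eq:f}
P_\alpha P_\beta=\sum_\la f^\la_{\alpha,\beta}P_\la,\qquad
Q_\alpha Q_\beta=\sum_\la\frac{b_\alpha b_\beta}{b_\la}f^\la_{\alpha,\beta}Q_\la .
\end{equation}
These polynomials vanish unless $|\la|=|\alpha|+|\beta|$ and $\alpha,\beta\subseteq\la$.

Let $u=(u_1,\dots,u_N)$, where $N$ is at least the length of $\la$. The raising operator formula \cite[III, (2.15)]{Mac95} states that
\begin{equation}\label{eq:raising}
Q_\la=[u^\la]\;\Delta(u)\,\Pi(x,u),\qquad\text{where }\ \Delta(u)=\prod_{i<j}F(u_j/u_i)
\end{equation}
and $[u^\la]$ extracts the coefficient of $u^\la$. The Cauchy identity \cite[III, (4.1), (4.4)]{Mac95} states that, for finite or infinite alphabets,
\begin{equation}\label{eq:Cauchy}
\Pi(x,u)=\sum_\la Q_\la(x)P_\la(u)=\exp\Big(\sum_{k\ge1}\frac{1-t^k}{k}\,p_k(x)p_k(u)\Big),
\end{equation}
where $p_k$ is the $k$th power sum.

\subsection{Raising and lowering operators}

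Let
\[
\DL_t=\Lambda_t\otimes\Lambda_t=\Q(t)[v_1^\pm,v_2^\pm,\dots].
\]
A superscript $+$ or $-$ on an alphabet, a function or an operator refers to the first or the second tensor factor. For finitely supported integer sequences $\alpha,\beta$, put $v_{\alpha,\beta}=\prod_iv^+_{\alpha_i}\prod_jv^-_{\beta_j}$. The operator $R^+_{ij}$ adds $1$ to $\alpha_i$ and subtracts $1$ from $\alpha_j$, the operator $R^-_{ij}$ does the same to $\beta$, and $L_{ij}$ subtracts $1$ from both $\alpha_i$ and $\beta_j$.

\begin{definition}[{\cite[\S2.1]{CLR26}}]
The double HL function of a pair of partitions $(\la,\mu)$ is
\[
V_{\la,\mu}=\prod_{i,j\ge1}F(L_{ij})\prod_{1\le i<j}F(R^+_{ij})F(R^-_{ij})\;v_{\la,\mu},
\]
where the product is expanded first, and each monomial acts on the subscript $(\la,\mu)$.
\end{definition}

As in \cite[\S2.4]{CLR26}, we rewrite this as a coefficient. Suppose that $\la$ and $\mu$ have length at most $N$. If a monomial in the operators involves a position beyond $N$ in one of the two sequences, then the last such position is lowered and never raised, so the monomial contributes zero. Hence only $i,j\le N$ matter. For $u=(u_1,\dots,u_N)$ and $w=(w_1,\dots,w_N)$, the series
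\[
K(u,w):=\Pi(x^+,u)\,\Pi(x^-,w)
\]
equals $\sum_{\alpha,\beta\in\Z^N}v_{\alpha,\beta}u^\alpha w^\beta$. Multiplying it by $u_j/u_i$, $w_j/w_i$ or $u_iw_j$ applies $R^+_{ij}$, $R^-_{ij}$ or $L_{ij}$, respectively, to the subscripts of its coefficients. Therefore
\begin{equation}\label{eq:V}
V_{\la,\mu}=[u^\la w^\mu]\;\Delta(u)\,\Delta(w)\,\Pi(u,w)^{-1}K(u,w).
\end{equation}
All the factors are power series in $u_1$, $w_1$ and the ratios $u_{i+1}/u_i$, $w_{i+1}/w_i$, so this coefficient is a finite sum. By \eqref{eq:raising}, we have $V_{\la,\emptyset}=Q_\la^+$ and $V_{\emptyset,\mu}=Q_\mu^-$.

\subsection{The transition operator}\label{subsec:Omega}

For a partition $\tau$, let $D_\tau$ be the linear operator on $\Lambda_t$ given by $D_\tau Q_\la=\sum_\alpha f^\la_{\tau,\alpha}Q_\alpha$. Define the linear operator $\Omega=\sum_\tau b_\tau D^+_\tau D^-_\tau$ on $\DL_t$. Explicitly,
\begin{equation}\label{eq:Omega}
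\Omega(Q_\la^+Q_\mu^-)=\sum_{\tau,\alpha,\beta}b_\tau\,f^\la_{\tau,\alpha}\,f^\mu_{\tau,\beta}\;Q_\alpha^+Q_\beta^- .
\end{equation}
The term $\tau=\emptyset$ is the identity, and all other terms lower the total degree. So $\Omega$ is invertible, and it restricts to a $\Z[t]$-linear automorphism of $\Z[t][v_1^\pm,v_2^\pm,\dots]$. We apply operators to series in $u,w$ coefficient by coefficient.

\begin{proposition}\label{prop:Omega}
For finite or infinite alphabets $u,w$, we have
\begin{equation}\label{eq:eigen}
\Omega\,K(u,w)=\Pi(u,w)\,K(u,w).
\end{equation}
Consequently, $\Omega(V_{\la,\mu})=Q_\la^+Q_\mu^-$ for all partitions $\la,\mu$.
\end{proposition}

\begin{proof}
By \eqref{eq:Cauchy} and \eqref{eq:f},
\begin{equation}\label{eq:D}
D_\tau\Pi(x,u)=\sum_\alpha Q_\alpha(x)\sum_\la f^\la_{\tau,\alpha}P_\la(u)=P_\tau(u)\,\Pi(x,u).
\end{equation}
Hence $\Omega$ multiplies $K(u,w)$ by $\sum_\tau b_\tau P_\tau(u)P_\tau(w)$, which is $\Pi(u,w)$ by \eqref{eq:Cauchy} again. This proves \eqref{eq:eigen}. When we apply $\Omega$ to \eqref{eq:V}, the factor $\Pi(u,w)^{-1}$ therefore cancels, and \eqref{eq:raising} gives
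\[
\Omega(V_{\la,\mu})=[u^\la w^\mu]\;\Delta(u)\Pi(x^+,u)\cdot\Delta(w)\Pi(x^-,w)=Q_\la^+Q_\mu^-.\qedhere
\]
\end{proof}

Formula \eqref{eq:key} is the result of applying $\Omega^{-1}$ to \eqref{eq:Omega}. Since $V_{\la,\mu}=\Omega^{-1}(Q_\la^+Q_\mu^-)$, we also obtain the following.

\begin{corollary}\label{cor:basis}
The $V_{\la,\mu}$ form a $\Z[t]$-basis of $\Z[t][v_1^\pm,v_2^\pm,\dots]$. In particular, their structure constants lie in $\Z[t]$.
\end{corollary}

\section{Derived Hall algebra of the Jordan quiver}\label{sec:Hall}

In this section, we find the matrix \eqref{eq:Omega} in the derived Hall algebra and deduce Theorem \ref{thmA}.

Until \S\ref{subsec:generic} we set $t=q^{-1}$, and work in $\DL_{q^{-1}}=\Q[v_1^\pm,v_2^\pm,\dots]$. The bases $\{Q_\la^+Q_\mu^-\}$ and $\{V_{\la,\mu}\}$, the operators $\Omega^{\pm1}$ and Proposition \ref{prop:Omega} specialize to this ring, because they are defined over $\Z[t]$. So does \eqref{eq:f}, because $b_\la(q^{-1})\ne0$.

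\subsection{Classical Hall numbers}

Put $a_\la=|\Aut(S^{(\la)})|$, and let $g^\la_{\alpha,\beta}$ be the number of subobjects of $S^{(\la)}$ of type $\beta$ with quotient of type $\alpha$. By \cite[II, (1.6) and III, (3.4)]{Mac95},
\begin{equation}\label{eq:Hall}
a_\la=q^{|\la|+2n(\la)}\,b_\la,\qquad g^\la_{\alpha,\beta}=q^{n(\la)-n(\alpha)-n(\beta)}f^\la_{\alpha,\beta}.
\end{equation}
In particular, $g^\la_{\alpha,\beta}=g^\la_{\beta,\alpha}$. Riedtmann's formula \cite{Rie94} counts the extension classes with a given middle term:
\begin{equation}\label{eq:Ried}
\frac{|\Ext^1_\ca(S^{(\alpha)},S^{(\beta)})_{S^{(\la)}}|}{|\Hom_\ca(S^{(\alpha)},S^{(\beta)})|}=\frac{a_\alpha a_\beta}{a_\la}\,g^\la_{\alpha,\beta}.
\end{equation}

\subsection{Root category and derived Hall algebra}

The category $\ca$ is hereditary. Its root category $\cR=\mathcal D^b(\ca)/[2]$ is triangulated, and the projection $\mathcal D^b(\ca)\to\cR$ preserves triangles \cite{PX97,Ke05}. Each object of $\cR$ has the form $X=X_0\oplus X_1[1]$, with $X_0,X_1\in\ca$ determined up to isomorphism. For $M,M'\in\ca$ we have
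\[
\Hom_\cR(M,M')=\Hom_\ca(M,M'),\qquad \Hom_\cR(M,M'[1])=\Ext^1_\ca(M,M').
\]
The cone of a homomorphism $h$ is $(\Ker h)[1]\oplus\Coker h$. The cone of an extension class with middle term $L$ is $L[1]$.

The derived Hall algebra $\DHall(\Bbbk\QJ)$ of \cite{CLR25}, in the normalization of \cite[\S3.2]{CLR26}, is the associative $\Q$-algebra whose basis is the set of isomorphism classes in $\cR$, with unit $[0]$ and product
\begin{equation}\label{eq:product}
[X]*[Y]=\frac{1}{|\Hom_\ca(X_0,Y_0)|\,|\Ext^1_\ca(X_1,Y_1)|}\sum_{h\in\Hom_\cR(X,Y[1])}[\Cone(h)[-1]].
\end{equation}
Here $|\Ext^1_\ca(X_1,Y_1)|=|\Hom_\ca(X_1,Y_1)|$, since the Euler form of the Jordan quiver vanishes. We rescale the basis by setting
\begin{equation}\label{eq:scale}
\hV_{\la,\mu}=q^{-d(\la,\mu)}\,[S^{(\la)}\oplus S^{(\mu)}[1]],\qquad d(\la,\mu)=|\la|+n(\la)+n(\mu),
\end{equation}
and we write $\hV_\la^+=\hV_{\la,\emptyset}$ and $\hV_\mu^-=\hV_{\emptyset,\mu}$.

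\begin{lemma}\label{lem:products}
In $\DHall(\Bbbk\QJ)$ we have
\begin{align}
\hV^\pm_\alpha*\hV^\pm_\beta&=\sum_\la\frac{b_\alpha b_\beta}{b_\la}f^\la_{\alpha,\beta}\;\hV^\pm_\la,\label{eq:same}\\
\hV^+_\la*\hV^-_\mu=\hV^-_\mu*\hV^+_\la&=\sum_{\tau,\alpha,\beta}b_\tau\,f^\la_{\tau,\alpha}\,f^\mu_{\tau,\beta}\;\hV_{\alpha,\beta}.\label{eq:mixed}
\end{align}
\end{lemma}

\begin{proof}
For $[S^{(\alpha)}]*[S^{(\beta)}]$ and for $[S^{(\alpha)}[1]]*[S^{(\beta)}[1]]$, the sum in \eqref{eq:product} runs over $\Ext^1_\ca(S^{(\alpha)},S^{(\beta)})$. These products are therefore combinations of the $[S^{(\la)}]$ and of the $[S^{(\la)}[1]]$, respectively, with coefficients \eqref{eq:Ried}. By \eqref{eq:Hall}, the coefficients equal
\[
q^{n(\alpha)+n(\beta)-n(\la)}\,\frac{b_\alpha b_\beta}{b_\la}f^\la_{\alpha,\beta}.
\]
As $|\la|=|\alpha|+|\beta|$, rescaling gives \eqref{eq:same}.

For the mixed products the denominator in \eqref{eq:product} is $1$, and we get
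\begin{align*}
[S^{(\la)}]*[S^{(\mu)}[1]]&=\sum_{h:\,S^{(\la)}\to S^{(\mu)}}[\Ker h\oplus(\Coker h)[1]],\\
[S^{(\mu)}[1]]*[S^{(\la)}]&=\sum_{h:\,S^{(\mu)}\to S^{(\la)}}[\Coker h\oplus(\Ker h)[1]].
\end{align*}
To give a homomorphism $M\to M'$ is to give its kernel $U\subseteq M$, its image $I\subseteq M'$, and an isomorphism $M/U\to I$. Using the symmetry of $g$ in its lower indices, we see that in either sum the number of maps which have image of type $\tau$ and contribute $[S^{(\alpha)}\oplus S^{(\beta)}[1]]$ is $a_\tau\,g^\la_{\tau,\alpha}\,g^\mu_{\tau,\beta}$. This number vanishes unless $|\tau|=|\la|-|\alpha|$, so \eqref{eq:Hall} yields
\[
a_\tau\,g^\la_{\tau,\alpha}\,g^\mu_{\tau,\beta}=q^{d(\la,\mu)-d(\alpha,\beta)}\;b_\tau\,f^\la_{\tau,\alpha}\,f^\mu_{\tau,\beta}.
\]
Rescaling gives \eqref{eq:mixed}.
\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{thm:iso}
The linear map $\Phi_{(q)}:\DHall(\Bbbk\QJ)\to\DL_{q^{-1}}$ given by $\hV_{\la,\mu}\mapsto V_{\la,\mu}$ is an isomorphism of $\Q$-algebras.
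\end{theorem}

\begin{proof}
Define linear maps $\Psi,J:\DL_{q^{-1}}\to\DHall(\Bbbk\QJ)$ by
\[
\Psi(Q_\la^+Q_\mu^-)=\hV_\la^+*\hV_\mu^-,\qquad J(Q_\la^+Q_\mu^-)=\hV_{\la,\mu}.
\]
By \eqref{eq:f} and \eqref{eq:same}, the two maps $Q_\la\mapsto\hV_\la^\pm$ are algebra homomorphisms. Their images commute by \eqref{eq:mixed}, so $\Psi$ is an algebra homomorphism.

Comparing \eqref{eq:mixed} with \eqref{eq:Omega}, we see that $\Psi=J\circ\Omega$. Both $J$ and $\Omega$ are bijective, hence so is $\Psi$. Finally, Proposition \ref{prop:Omega} gives
\[
\Psi(V_{\la,\mu})=J(Q_\la^+Q_\mu^-)=\hV_{\la,\mu}.
\]
Thus $\Phi_{(q)}=\Psi^{-1}$.
\end{proof}

\subsection{Generic derived Hall algebra}\label{subsec:generic}

Let $t$ be an indeterminate again. By Corollary \ref{cor:basis}, the elements $t^{-d(\la,\mu)}V_{\la,\mu}$ form a basis of $\DL_t$ with structure constants in $\Z[t,t^{-1}]$. By Theorem \ref{thm:iso}, the values of these Laurent polynomials at $t=q^{-1}$ are the structure constants of the basis $[S^{(\la)}\oplus S^{(\mu)}[1]]$, for every prime power $q$. No other Laurent polynomials have this property, since there are infinitely many prime powers.

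The generic algebra $\DHall(\QJ)$ is defined in \cite[\S3.3]{CLR26} as the $\Q(t)$-algebra with basis $\{\fu_{\la,\mu}\}$ whose structure constants are these interpolating Laurent polynomials. So we have proved both its existence and the following statement, which completes the proof of Theorem \ref{thmA}.

\begin{corollary}\label{cor:generic}
The linear map $\Phi_t:\DHall(\QJ)\to\DL_t$ which sends $\hV_{\la,\mu}:=t^{d(\la,\mu)}\fu_{\la,\mu}$ to $V_{\la,\mu}$ is an isomorphism of $\Q(t)$-algebras.
\end{corollary}

\section{Pieri rules and generating functions}\label{sec:app}

In this section, we deduce the remaining main results of \cite{CLR26} from \eqref{eq:eigen}.

\subsection{Multiplication by a classical HL function}

\begin{theorem}\label{thm:product}
For all partitions $\rho,\nu,\kappa$,
\begin{equation}\label{eq:general}
V_{\rho,\nu}\,Q_\kappa^+=\sum_{\sigma,\tau,\la,\mu}\frac{b_\rho b_\sigma b_\tau}{b_\la}\,
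f^\kappa_{\sigma,\tau}\,f^\la_{\sigma,\rho}\,f^\nu_{\tau,\mu}\;V_{\la,\mu}.
\end{equation}
\end{theorem}

\begin{proof}
Let $z$ be a further infinite alphabet. We claim that every $G\in\DL_t$ satisfies
\[
\Omega\big(\Pi(x^+,z)\,G\big)=\Pi(x^+,z)\sum_\tau Q_\tau(z)\,D^-_\tau\Omega(G).
\]
The coefficients of $K(u,w)$ span $\DL_t$, so it suffices to take $G=K(u,w)$. Then $\Pi(x^+,z)G=K(z\cup u,w)$. By \eqref{eq:eigen}, \eqref{eq:D} and \eqref{eq:Cauchy}, both sides equal $\Pi(z,w)\Pi(u,w)K(z\cup u,w)$, as claimed.

Now take $G=V_{\rho,\nu}$, expand $\Pi(x^+,z)$ by \eqref{eq:Cauchy}, and compare the coefficients of $P_\kappa(z)$. This gives
\[
\Omega(Q_\kappa^+V_{\rho,\nu})=\sum_{\sigma,\tau}b_\tau f^\kappa_{\sigma,\tau}\,(Q_\sigma Q_\rho)^+\,(D_\tau Q_\nu)^-.
\]
Expanding the last two factors in HL functions and applying $\Omega^{-1}$, we obtain \eqref{eq:general}.
\end{proof}

\subsection{Pieri rules}

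Write $\mu\xrightarrow{k}\la$ if $\theta=\la-\mu$ is a horizontal $k$-strip. In that case, with primes denoting conjugation, put
\[
\varphi_{\la/\mu}=\prod_{i\ge1:\ \theta_i'>\theta_{i+1}'}(1-t^{m_i(\la)}),\qquad
\psi_{\la/\mu}=\prod_{i\ge1:\ \theta_i'<\theta_{i+1}'}(1-t^{m_i(\mu)}).
\]
The classical horizontal rules \cite[III, (5.7), (5.7$'$)]{Mac95} say that $f^\la_{(k),\mu}=0$ unless $\mu\xrightarrow{k}\la$, in which case
\begin{equation}\label{eq:horizontal}
b_{(k)}f^\la_{(k),\mu}=\varphi_{\la/\mu},\qquad \frac{b_{(k)}b_\mu}{b_\la}f^\la_{(k),\mu}=\psi_{\la/\mu}.
\end{equation}
The classical vertical rule \cite[III, (3.2)]{Mac95} says that $f^\la_{(1^k),\mu}=0$ unless $\la-\mu$ is a vertical $k$-strip, in which case
\begin{equation}\label{eq:vertical}
f^\la_{(1^k),\mu}=\prod_{i\ge1}\frac{\varphi_{\la_i'-\la_{i+1}'}}{\varphi_{\la_i'-\mu_i'}\,\varphi_{\mu_i'-\la_{i+1}'}}.
\end{equation}

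\begin{corollary}[{\cite[Theorems A and B]{CLR26}}]\label{cor:Pieri}
Let $\rho,\nu$ be partitions and let $r\ge1$. Then
\begin{align*}
V_{\rho,\nu}\,v_r^+&=\sum_{k+l=r}\ \sum_{\rho\xrightarrow{k}\la,\ \mu\xrightarrow{l}\nu}\psi_{\la/\rho}\,\varphi_{\nu/\mu}\;V_{\la,\mu},\\
V_{\rho,\nu}\,v_r^-&=\sum_{k+l=r}\ \sum_{\nu\xrightarrow{k}\mu,\ \la\xrightarrow{l}\rho}\psi_{\mu/\nu}\,\varphi_{\rho/\la}\;V_{\la,\mu},\\
V_{\rho,\nu}\,Q_{(1^r)}^+&=\sum_{k+l=r}\ \sum_{\la,\mu}\frac{b_\rho}{b_\la}\,\varphi_r\,f^\la_{(1^k),\rho}\,f^\nu_{(1^l),\mu}\;V_{\la,\mu},\\
V_{\rho,\nu}\,Q_{(1^r)}^-&=\sum_{k+l=r}\ \sum_{\la,\mu}\frac{b_\nu}{b_\mu}\,\varphi_r\,f^\mu_{(1^k),\nu}\,f^\rho_{(1^l),\la}\;V_{\la,\mu}.
\end{align*}
\end{corollary}

\begin{proof}
If $\kappa=(r)$ in \eqref{eq:general}, then only $\sigma=(k)$ and $\tau=(l)$ with $k+l=r$ contribute. Now \eqref{eq:horizontal} gives $f^\kappa_{\sigma,\tau}=1$, and then the first formula. If $\kappa=(1^r)$, then only $\sigma=(1^k)$ and $\tau=(1^l)$ contribute. Now \eqref{eq:vertical} gives $b_\sigma b_\tau f^\kappa_{\sigma,\tau}=\varphi_r$, and the third formula follows. The other two are obtained by exchanging $x^+$ and $x^-$, which takes $V_{\la,\mu}$ to $V_{\mu,\la}$.
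\end{proof}

\subsection{Generating functions and transition relations}

\begin{proposition}\label{prop:Cauchy}
For infinite alphabets $u,w$, we have
\begin{equation}\label{eq:doubleCauchy}
\sum_{\la,\mu}P_\la(u)P_\mu(w)\,V_{\la,\mu}=\frac{\Pi(x^+,u)\,\Pi(x^-,w)}{\Pi(u,w)}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:Cauchy} and Proposition \ref{prop:Omega}, both sides equal $\Omega^{-1}K(u,w)$.
\end{proof}

From now on $t=q^{-1}$, and we identify $\DHall(\Bbbk\QJ)$ with $\DL_{q^{-1}}$ through $\Phi_{(q)}$. Let $y,z$ be single variables. A family of rational weights $(\epsilon_\la)$ defines three series
\begin{gather*}
G_1(y)=\sum_\la\epsilon_\la[S^{(\la)}]\,y^{|\la|},\qquad G_2(z)=\sum_\mu\epsilon_\mu[S^{(\mu)}[1]]\,z^{|\mu|},\\
\widetilde G(y,z)=\sum_{\la,\mu}\epsilon_\la\epsilon_\mu\,[S^{(\la)}\oplus S^{(\mu)}[1]]\,y^{|\la|}z^{|\mu|}.
\end{gather*}
The series of \cite[\S4]{CLR26} are the following three cases, where $r\ge0$ and all weights not listed are zero:
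\[
G=\Theta:\ \ \epsilon_{(r)}=1;\qquad
G=E:\ \ \epsilon_{(1^r)}=\frac{q^{r(r-1)/2}}{a_{(1^r)}};\qquad
G=H:\ \ \epsilon_\la=\frac1{a_\la}.
\]
Put $\cE(s)=\exp\big(\sum_{k\ge1}\frac{s^k}{k(1-q^k)}\big)$. Then $\cE(qs)=(1-s)\cE(s)$. Comparing coefficients gives $\cE(s)=\sum_{r\ge0}\frac{s^r}{(1-q)\cdots(1-q^r)}$, which is the series written $\exp_q\big(\frac{s}{1-q}\big)$ in \cite{CLR26}.

\begin{corollary}[{\cite[Theorem D]{CLR26}}]\label{cor:transition}
The series above factor as
\begin{equation}\label{eq:factor}
\begin{gathered}
\widetilde\Theta(y,z)=\Theta_1(y)\Theta_2(z)\exp\Big(\sum_{k\ge1}\frac{1-q^k}{k}(yz)^k\Big),\\
\widetilde E(y,z)=E_1(y)E_2(z)\,\cE(yz),\qquad \widetilde H(y,z)=H_1(y)H_2(z)\,\cE(yz),
\end{gathered}
\end{equation}
and they satisfy
\begin{equation}\label{eq:relations}
\begin{gathered}
\widetilde H(y,z)\,\widetilde E(-y,-z)=\cE(yz)^2,\\
\widetilde\Theta(y,z)=(1-qyz)^2\,\frac{\widetilde E(-y,-z)}{\widetilde E(-qy,-qz)}=(1-yz)^{-2}\,\frac{\widetilde H(qy,qz)}{\widetilde H(y,z)}.
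\end{gathered}
\end{equation}
\end{corollary}

\begin{proof}
Under our identification, $[S^{(r)}]=q^rv_r^+$ and $[S^{(\la)}]/a_\la=t^{n(\la)}P_\la^+$. The elementary and complete symmetric functions are $e_r=P_{(1^r)}$ and $h_r=\sum_{|\la|=r}t^{n(\la)}P_\la$; see \cite[III, (2.8) and \S4, Example 1]{Mac95}. Hence
\[
\Theta_1(y)=\sum_r v_r^+(qy)^r,\qquad E_1(y)=\sum_r e_r^+y^r,\qquad H_1(y)=\sum_r h_r^+y^r.
\]
In each case, therefore,
\begin{equation}\label{eq:exp}
G_1(y)=\exp\Big(\sum_{k\ge1}\frac{q^k-1}{k}\,\xi_k\,p_k^+y^k\Big),
\end{equation}
where $\xi_k$ equals $1$, $\frac{(-1)^{k-1}}{q^k-1}$ or $\frac1{q^k-1}$ for $G=\Theta$, $E$ or $H$, respectively.

The power sums are algebraically independent, so we may specialize
\[
p_k(u)\mapsto\xi_k(qy)^k,\qquad p_k(w)\mapsto\xi_kz^k.
\]
By \eqref{eq:Cauchy} and \eqref{eq:exp}, this sends $\Pi(x^+,u)$ to $G_1(y)$. Comparing coefficients of $Q_\la^+$, we find that $P_\la(u)\mapsto\epsilon_\la q^{n(\la)}(qy)^{|\la|}$, and hence $P_\mu(w)\mapsto\epsilon_\mu q^{n(\mu)}z^{|\mu|}$ by homogeneity. In view of \eqref{eq:scale}, the identity \eqref{eq:doubleCauchy} becomes
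\[
\widetilde G(y,z)=G_1(y)\,G_2(z)\exp\Big(\sum_{k\ge1}\frac{1-q^k}{k}\,\xi_k^2\,(yz)^k\Big).
\]
The three choices of $\xi_k$ give \eqref{eq:factor}.

The series $G_2(z)$ is the image of $\Pi(x^-,w)$, so it is given by \eqref{eq:exp} with $p_k^-(tz)^k$ in place of $p_k^+y^k$. Thus, for $i=1,2$,
\[
H_i(s)E_i(-s)=1,\qquad \Theta_i(s)=\frac{H_i(qs)}{H_i(s)}=\frac{E_i(-s)}{E_i(-qs)}.
\]
Moreover, the exponential in the first line of \eqref{eq:factor} equals $(1-qyz)/(1-yz)$, and $\cE(q^2yz)=(1-yz)(1-qyz)\cE(yz)$. With these identities, \eqref{eq:relations} follows by substituting \eqref{eq:factor}.
\end{proof}

\end{document}
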